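\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\n}{\noindent}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\qed}{\hfill\rule{3mm}{3mm}\medskip}
\newenvironment{proof}{\n{\bf Proof}.}{\qed}

\title{Every planar graph without triangles adjacent to $7^-$-cycles and $4$-cycles adjacent to $5^-$-cycles has Alon--Tarsi number at most $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thomassen proved that planar graphs of girth at least $5$ are $3$-choosable, and Liu and Li proved the same for planar graphs without adjacent cycles of length at most $8$. We prove that a planar graph has Alon--Tarsi number at most $3$, and so is $3$-choosable, if no triangle is adjacent to a cycle of length at most $7$ and no $4$-cycle is adjacent to a cycle of length at most $5$. This contains both theorems, as well as those of Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski and of Dvo\v{r}\'ak and Postle. In particular, planar graphs of girth at least $5$ have Alon--Tarsi number at most $3$. The result follows from a sharp density bound for arbitrary graphs, which carries the Kostochka--Yancey inequality over to the graph polynomial modulo $3$ and strengthens it by a term that accounts for triangles.
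\end{abstract}

\section{Introduction}

A graph $G$ is {\em $k$-choosable} if, whenever each vertex is given a list of $k$ colors, $G$ has a proper coloring from these lists. The {\em graph polynomial} of $G$, defined up to sign, is
\[
P_G=\prod_{uv\in E(G)}(x_u-x_v).
\]
The {\em Alon--Tarsi number} $AT(G)$ is the least $k$ such that some monomial with all exponents less than $k$ has a nonzero coefficient in $P_G$. If $AT(G)\le k$, then $G$ is $k$-choosable \cite{AT92}, even in the online sense \cite{S10}.

Planar graphs are $5$-choosable, planar bipartite graphs are $3$-choosable, and planar graphs of girth at least $5$ are $3$-choosable. The first two bounds hold for the Alon--Tarsi number \cite{Z19,AT92}. As far as we know, this has remained open for the third, which is due to Thomassen \cite{T95}. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski extended Thomassen's theorem by admitting some $4$-cycles. Here two distinct cycles are {\em adjacent} if they have a common edge.

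\begin{thm}[\cite{DLS10}]\label{dls}
Every triangle-free planar graph in which no $4$-cycle is adjacent to a cycle of length $4$ or $5$ is $3$-choosable.
\end{thm}

A second line of research admits triangles. Steinberg's conjecture, that planar graphs without $4$- and $5$-cycles are $3$-colorable, is false \cite{CHKLS17}. Erd\H{o}s asked for the least $k$ such that forbidding the cycle lengths $4$ to $k$ suffices. The answer is $6$ or $7$, by a theorem of Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS05}. Borodin, Montassier and Raspaud \cite{BMR10} showed that it is enough to forbid adjacent cycles of length at most $7$, and in fact only the cycles adjacent to triangles matter.

\begin{thm}[Borodin, Glebov and Raspaud \cite{BGR10}]\label{bgr}
Every planar graph in which no triangle is adjacent to a cycle of length $4$ to $7$ is $3$-colorable.
\end{thm}

For list coloring, Dvo\v{r}\'ak and Postle \cite{DP18} introduced DP-coloring in order to identify vertices that have different lists. They proved that planar graphs without cycles of length $4$ to $8$ are $3$-choosable. Liu and Li weakened the hypothesis.

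\begin{thm}[\cite{LL}]\label{ll}
A planar graph is $3$-choosable if no two of its cycles of length at most $8$ are adjacent.
\end{thm}

Lu, Rao, Wang and Wang \cite{LRWW} weakened it further. They call two cycles {\em normally adjacent} if their intersection is a single edge with its ends, and they forbid only triangles normally adjacent to cycles of length at most $8$, $4$-cycles normally adjacent to cycles of length at most $6$, and normally adjacent $5$-cycles. See \cite{JKZ} for recent progress on DP-$3$-coloring. Our main result joins the two lines of research, and it holds for the Alon--Tarsi number.

\begin{thm}\label{main}
Let $G$ be a planar graph in which no triangle is adjacent to a cycle of length at most $7$ and no $4$-cycle is adjacent to a cycle of length at most $5$. Then $AT(G)\le3$. In particular, $G$ is $3$-choosable.
\end{thm}

\begin{cor}\label{girth}
Every planar graph of girth at least $5$ has Alon--Tarsi number at most $3$.
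\end{cor}

Theorem~\ref{main} contains Theorems~\ref{dls} and \ref{ll}. It remains true with ``normally adjacent'' in place of ``adjacent'', so it also contains the choosability theorem of \cite{LRWW}. Its condition on triangles is the one in Theorem~\ref{bgr}. For list coloring, some additional condition on $4$-cycles is necessary \cite{V95}, and the number $7$ cannot be lowered to $5$ \cite{MRW06,V07}.

Lowering $7$ to $6$ would settle the problem of Erd\H{o}s. We do not achieve this, but we obtain the following partial result.

\begin{thm}\label{erdos}
Let $G$ be a planar graph without cycles of length $4$, $5$ or $6$. If no two triangles of $G$ have a common vertex, or if $G$ has at most thirteen $7$-cycles, then $AT(G)\le 3$.
\end{thm}

Montassier, Raspaud and Wang \cite{MRW06} asked which distance between triangles makes these graphs $3$-choosable. Yin and Yu \cite{YY} showed that distance $2$ suffices, and Theorem~\ref{erdos} lowers this to $1$.

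Both theorems follow from a density bound that does not involve planarity.

\begin{thm}\label{density}
Every graph $G$ with $AT(G)\ge4$ has a nonempty subgraph $H$ with the following property. If deleting the edges of $t\ge0$ edge-disjoint triangles from $H$ leaves $c$ components, then
\[
3|E(H)|\ \ge\ 5|V(H)|-2+c-\max\{t,1\}.
\]
\end{thm}

For $t=0$ and connected $H$, this is the inequality that Kostochka and Yancey \cite{KY14} proved for $4$-critical graphs. It is attained by $K_4$ and its iterated Haj\'os sums. The bound for list $4$-critical graphs recorded in \cite{B26} has $8/5$ in place of $5/3$. The extra term, which may grow linearly with $|V(H)|$, is what allows us to treat many triangles and adjacent $5$-cycles at the same time.

The outline of our proof is that of \cite{KY14}: a potential function, the replacement of a subgraph by a triangle, and two reductions for vertices of degree $3$. Deriving planar coloring theorems from such a bound follows \cite{KY14,BKLY14}. We show that these operations are valid for the graph polynomial in characteristic $3$, so that identification of vertices is available without DP-coloring. The underlying invariance under linear substitutions is familiar from work on additive bases \cite{ALM91,Y25}.

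We close this section with notation. The graphs in the theorems above are simple, while graphs in the proofs may have loops and parallel edges. A $k$-vertex ($k^+$-vertex) has degree $k$ (at least $k$). A $k$-face ($k^+$-face, $k^-$-face) $f$ has length $d(f)$ equal to $k$ (at least $k$, at most $k$), and likewise for cycles. For $R\subseteq V(G)$, the graph $G/R$ is obtained by deleting the edges of $G[R]$ and identifying the vertices of $R$. The graph $G+ab$ has one new edge $ab$, even if $a$ and $b$ are already adjacent.

\section{Lemmas}\label{prelim}

For a finite set $V$, let
\[
A(V)=\F[x_v: v\in V]/(x_v^3: v\in V).
\]
A graph $G$ is {\em good} if $P_G\ne0$ in $A(V(G))$, and {\em bad} otherwise. A good graph has $AT(G)\le3$, and all its subgraphs are good. A graph is {\em critical} if it is bad and all its proper subgraphs are good. Every bad graph has a critical subgraph.

Every linear form $y$ satisfies $y^3=0$ in $A(V)$. Hence, for {\em any} basis $y_1,\ldots,y_n$ of the linear forms, the monomials in $y_1,\ldots,y_n$ with exponents at most $2$ form a basis of $A(V)$. In particular, for $Q\in A(V)$ and $k\le n$,
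\begin{equation}\label{restrict}
y_1^2\cdots y_k^2\,Q\ne0\quad\Longleftrightarrow\quad Q\ne0\ \mbox{ in } A(V)/(y_1,\ldots,y_k).
\end{equation}

Given a nonempty $R\subseteq V$, let $B(R)$ be the subalgebra generated by the differences $x_v-x_w$ with $v,w\in R$. Let $y_1,\ldots,y_k$, where $k=|R|-1$, be a basis of the linear forms in $B(R)$. The part of $B(R)$ of degree $2k$ is spanned by $\delta_R=y_1^2\cdots y_k^2$. Every nonzero homogeneous element of $B(R)$ divides $\delta_R$ in $B(R)$. Indeed, if it contains the monomial $\prod y_i^{m_i}$, then multiplication by $\prod y_i^{2-m_i}$ kills all its other monomials.

\begin{lemma}\label{reduce}
A loopless graph $G$ is good in each of the following cases.
\begin{enumerate}[(a)]
\item For some nonempty $R\subseteq V(G)$, both $G[R]$ and $G/R$ are good.
\item A $3$-vertex $v$ has distinct neighbors $a,b,w$, and the graph obtained from $G-v$ by identifying $a$ and $b$ is good.
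\item A triangle $uvw$ has $d(u)=d(v)=3$, the third edges at $u$ and $v$ lead to distinct vertices $a,b$ outside the triangle, and $G-\{u,v\}+ab$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $P_G=P_{G[R]}Q$. The element $P_{G[R]}$ of $B(R)$ divides $\delta_R$, so $P_G$ divides $\delta_RQ$. By (\ref{restrict}), $\delta_RQ\ne0$ if and only if $P_{G/R}\ne0$.

(b) Let $\sigma_i$ be the $i$th elementary symmetric polynomial in $x_a,x_b,x_w$. Then
\[
P_G=\pm P_{G-v}\,(-\sigma_1x_v^2+\sigma_2x_v-\sigma_3).
\]
If $P_G=0$, then $P_{G-v}\sigma_1=P_{G-v}\sigma_2=0$. In characteristic $3$ we have $(x_a-x_b)^2=(x_a+x_b)\sigma_1-\sigma_2$. So $P_{G-v}(x_a-x_b)^2=0$, which by (\ref{restrict}) contradicts the hypothesis.

(c) Put $X=x_u-x_w$, $Y=x_v-x_w$, $\alpha=x_a-x_w$ and $\beta=x_b-x_w$. Then
\[
P_G=\pm P_{G-\{u,v\}}\,XY(X-Y)(X-\alpha)(Y-\beta).
\]
The coefficient of $X^2Y^2$ is $\pm P_{G-\{u,v\}}(\beta-\alpha)=\pm P_{G-\{u,v\}+ab}\ne0$.
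\end{proof}

For $R\subseteq V(G)$ and any map $\gamma:R\to\F$, define $G_\gamma$ as follows. Take the disjoint union of $G-R$ and a triangle $z_0z_1z_2$. For each edge $vw$ of $G$ with $v\in R$ and $w\notin R$, add an edge $z_{\gamma(v)}w$. In the next lemma $\gamma$ takes the place of a $3$-coloring of $G[R]$, although it need not be proper.

\begin{lemma}\label{collapse}
Let $a,b$ be distinct vertices of $R\subseteq V(G)$ such that $G[R]+ab$ is good. Then there is a map $\gamma:R\to\F$ with $\gamma(a)=1$ and $\gamma(b)=0$ such that, if $G_\gamma$ is good, then $G$ is good.
\end{lemma}
\begin{proof}
Write $P_G=P_{G[R]}Q$, $k=|R|-1$ and $y_1=x_a-x_b$. Since $y_1P_{G[R]}\ne0$, some homogeneous multiple $g\in B(R)$ of $P_{G[R]}$ satisfies $gy_1=\delta_R$. Multiplication by $g$ maps the linear forms of $B(R)$ onto the line $\F\delta_R$. Let $y_2,\ldots,y_k$ be a basis of the kernel of this map. As $g$ has degree $2k-1$ and is annihilated by $y_2,\ldots,y_k$, we have
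\[
g=\pm y_1y_2^2\cdots y_k^2.
\]
Define $\gamma(v)$ by $x_v\equiv x_b+\gamma(v)y_1$ modulo $y_2,\ldots,y_k$. Then $\gamma(a)=1$ and $\gamma(b)=0$. Let $\widetilde Q$ be obtained from $Q$ by substituting $x_b+\gamma(v)y_1$ for $x_v$, for all $v\in R$. By (\ref{restrict}), $gQ\ne0$ if and only if $y_1\widetilde Q\ne0$.

In $G_\gamma$, put $y=x_{z_1}-x_{z_0}$ and $s=x_{z_0}+x_{z_1}+x_{z_2}$. The triangle $z_0z_1z_2$ contributes the factor $\pm y(s-y)(s+y)=\pm ys^2$. Modulo $s$ we have $x_{z_i}\equiv x_{z_0}+iy$. After renaming $x_{z_0}$ and $y$ as $x_b$ and $y_1$, (\ref{restrict}) shows that $G_\gamma$ is good if and only if $y_1\widetilde Q\ne0$. In that case the multiple $gQ$ of $P_G$ is nonzero.
\end{proof}

\begin{lemma}\label{conn}
A critical graph with at least two vertices is loopless, is $3$-edge-connected, and has no cut-vertex.
\end{lemma}
\begin{proof}
A loop is bad by itself, so such a graph $G$ has none. Suppose that at most two edges join the parts of a partition $V(G)=R\cup R'$ into nonempty sets. Then $G[R]$, $G[R']$ and $(G/R)/R'$ are good, so $G$ is good by two applications of Lemma~\ref{reduce}(a). If $G$ is the union of two proper subgraphs $G_1,G_2$ with exactly one common vertex, then $G/V(G_1)=G_2$, and again $G$ is good. Both conclusions are absurd.
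\end{proof}

A {\em marked graph} is a graph $G$ together with a set of pairwise edge-disjoint triangles, called {\em marked}. An edge is {\em plain} if it lies in no marked triangle. The {\em plain graph} consists of all vertices and all plain edges, and its components are the {\em plain components}. Let $t(G)$ be the number of marked triangles and $c(G)$ the number of plain components. Define
\begin{align*}
\rho(G)&=5|V(G)|-3|E(G)|,\\
\psi(G)&=\rho(G)+c(G)-t(G),\\
\varphi(G)&=\rho(G)+c(G)-\max\{t(G),1\}.
\end{align*}
Thus $\varphi=\psi$ if some triangle is marked, and $\varphi=\psi-1$ otherwise. The following theorem, proved in Section~\ref{proofsec}, implies Theorem~\ref{density} by taking for $H$ a critical subgraph of $G$.

\begin{thm}\label{critical}
Every critical marked graph $G$ satisfies $\varphi(G)\le2$.
\end{thm}

To apply it to plane graphs we need one counting lemma.

\begin{lemma}\label{count}
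Let $G$ be a $2$-connected simple graph with minimum degree at least $3$. Let $\mathcal S$ be a nonempty set of edge-disjoint cycles of $G$, and let $G_0$ be obtained by deleting their edges.
\begin{enumerate}[(a)]
\item For each component $K$ of $G_0$, there are at least two pairs $(v,C)$ with $C\in\mathcal S$ and $v\in V(K)\cap V(C)$.
\item Suppose that $G$ is plane and the members of $\mathcal S$ bound faces. Let $N$ be the number of other faces sharing an edge with a member of $\mathcal S$, and let $c$ be the number of components of $G_0$. Then
\[
c\ge 2-N+\sum_{C\in\mathcal S}(|C|-1)\qquad\mbox{and}\qquad \sum_{C\in\mathcal S}(|C|-2)\le 2N-4.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $G$ is connected, there is one such pair $(v,C)$. If there is no other, then the only edges leaving $K$ are the two edges of $C$ at $v$. So $v$ is a cut-vertex or a $2$-vertex, a contradiction.

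(b) Let $F$ be the number of faces of $G$. Exactly $F-|\mathcal S|-N$ of them lose no edge. These are faces of $G_0$, and $G_0$ has at least one more face. Euler's formula for $G_0$ gives
\[
1+c\ge |V(G)|-\Big(|E(G)|-\sum_{C\in\mathcal S}|C|\Big)+(F-|\mathcal S|-N+1).
\]
Since $|V(G)|-|E(G)|+F=2$, this is the first inequality. By (a), $2c\le\sum_{C\in\mathcal S}|C|$, and the second follows.
\end{proof}

\n{\bf Proof of Theorem~\ref{main}}. The hypothesis passes to subgraphs, so a counterexample yields a critical plane graph $G$ that satisfies it. By Lemma~\ref{conn}, $G$ is $2$-connected with minimum degree at least $3$, so distinct faces are bounded by distinct cycles. By Euler's formula,
\begin{equation}\label{euler}
\rho(G)=10+\sum_f(d(f)-5).
\end{equation}
Let $t$ and $q$ be the numbers of $3$-faces and $4$-faces. These faces are pairwise edge-disjoint. Mark all the $3$-faces. Let $N$ be the number of faces adjacent to a $3$-face, and let $M$ be the number of the remaining faces that are adjacent to a $4$-face. The former are $8^+$-faces and the latter are $6^+$-faces, so
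\[
\rho(G)\ge10-2t-q+3N+M.
\]
Apply Lemma~\ref{count}(b) to the $3$-faces, and then to the $3$- and $4$-faces together. We obtain
\[
c(G)-\max\{t,1\}\ge t-N,\qquad t\le 2N,\qquad t+2q\le 2(N+M).
\]
Each of these holds trivially if the relevant set of faces is empty. The last two give $t+q\le 2N+M$. Therefore $\varphi(G)\ge10-t-q+2N+M\ge10$, contrary to Theorem~\ref{critical}.\qed

\n{\bf Remark}. The proof uses only that, in the critical graph, no $3$-face is adjacent to a $7^-$-face and no $4$-face is adjacent to a $5^-$-face. This still holds if only normal adjacency is forbidden. Suppose that a $3$-face $uvw$ or a $4$-face $uvwx$ shares the edge $uv$ with such a face $f$. The adjacency is not normal, so by symmetry $w$ lies on $f$. As $d(v)\ge3$, the edge $vw$ is a chord of the boundary of $f$. In the first case, $vw$ and the part of this boundary avoiding $u$ form a $7^-$-cycle normally adjacent to $uvw$. In the second case, $vw$ lies in a triangle. Either this triangle is normally adjacent to $uvwx$, or $uvwx$ has a chord, which gives two normally adjacent triangles. All these outcomes are forbidden.

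\medskip

\n{\bf Proof of Theorem~\ref{erdos}}. Again let $G$ be a critical plane graph satisfying the hypothesis, and let $t$ be its number of $3$-faces. They are edge-disjoint, and all other faces are $7^+$-faces.

Suppose first that the triangles are vertex-disjoint. A face of length $d\ge7$ then has at most $\lfloor d/2\rfloor$ edges on $3$-faces, and $\frac23\lfloor d/2\rfloor\le d-5$. So the $7^+$-faces contribute at least $2t$ to (\ref{euler}), and $\rho(G)\ge10$. This contradicts Theorem~\ref{critical} with no triangle marked.

We may therefore assume that $t\ge1$ and that there are at most thirteen $7$-faces. Mark the $3$-faces and define $N$ as before. Then $\rho(G)\ge10-2t+3N-13$. Lemma~\ref{count}(b) gives $c(G)-t\ge2+t-N$ and $t\le2N-4$. Hence $\varphi(G)\ge2N-t-1\ge3$, a contradiction.\qed

\section{Proof of Theorem~\ref{critical}}\label{proofsec}

Let $G$ be a critical marked graph with $\varphi(G)\ge3$ whose number $n$ of vertices is as small as possible. Then $\psi(G)\ge3$. The critical graphs with at most two vertices are the loop and the triple edge, which have $\varphi=2$ and $\varphi=1$. So $n\ge3$, and Lemma~\ref{conn} applies to $G$. Every critical marked graph $W$ with fewer than $n$ vertices satisfies
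\begin{equation}\label{IH}
\varphi(W)\le2;\quad\mbox{hence $\psi(W)\le3$, with equality only if $t(W)=0$.}
\end{equation}

In a subgraph $H$ of $G$ we mark those marked triangles of $G$ that are contained in $H$. All other edges of $H$ are plain in $H$. For $R\subseteq V(G)$ we write $\psi(R)$ for $\psi(G[R])$, and similarly for $\rho,\varphi,c,t$. A subgraph or a vertex set is {\em small} if it has at least $2$ and at most $n-1$ vertices. A set $R$ is {\em closed} if no marked triangle of $G$ has exactly two vertices in $R$. A {\em boundary vertex} of $R$ is a vertex of $R$ with a neighbor outside $R$. By Lemma~\ref{conn}, every small set has at least two boundary vertices.

Suppose that $pqy$ is a marked triangle of $G$, that its edge $pq$ is in $H$, and that $y\notin V(H)$. Adding $y$ and the other two edges of this triangle to $H$ is called {\em completing $pq$}.

\begin{lemma}\label{steps}
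Let $H$ be a subgraph of $G$.
\begin{enumerate}[(a)]
\item Adding to $H$ an edge of $G$ with both ends in $H$ decreases $\psi$ by at least $2$.
\item Completing $pq$ leaves $\psi$ unchanged if $pq$ is a bridge of the plain graph of $H$, and decreases $\psi$ by $1$ otherwise.
\item For each vertex $y$, we have $\psi(G-y)\ge\psi(G)+4$. The same bound holds for any subgraph obtained from $G-y$ by completing an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The value of $\rho$ drops by $3$. If the new edge is plain in the resulting subgraph, then $t$ is unchanged and $c$ does not increase. Otherwise $t$ increases by $1$ and two edges cease to be plain, so $c$ increases by at most $2$.

(b) Here $\rho$ drops by $1$ and $t$ increases by $1$. The plain graph gains an isolated vertex and loses the edge $pq$.

(c) If $y$ is on no marked triangle, then restoring $y$ decreases $\rho$ by at least $4$, keeps $t$, and does not increase $c$. Otherwise let $H'$ be obtained from $G-y$ by completing an edge. By (b), $\psi(H')\le\psi(G-y)$. The vertex $y$ is isolated in the plain graph of $H'$. Add a third edge at $y$. This edge is plain in the resulting subgraph and joins two plain components, so $\psi$ drops by $4$. By (a), $\psi(G)\le\psi(H')-4$.
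\end{proof}

We shall use the following construction three times. Let $R$ be a small closed set. Let $G^*$ be either $G/R$ or, provided $|R|\ge4$, a graph $G_\gamma$. Let $Z$ be the vertex or the triangle that replaces $R$. Since $R$ is closed, every marked triangle of $G$ not contained in $G[R]$ remains a triangle in $G^*$. We mark exactly these triangles in $G^*$.

Suppose that $G^*$ is bad; for $G^*=G/R$ this always holds by Lemma~\ref{reduce}(a). Let $W$ be a critical subgraph of $G^*$, with the inherited marking. Then (\ref{IH}) applies to $W$, and $W$ meets $Z$ because $G-R$ is good. Let $S$ be the subgraph of $G$ consisting of $G[R]$, the vertices of $W$ outside $Z$, and the edges corresponding to the edges of $W$ not in $Z$. Then
\begin{equation}\label{glue}
\begin{gathered}
\rho(S)=\rho(R)+\rho(W)-\rho(W\cap Z),\\
t(S)=t(R)+t(W),\qquad c(S)\le c(R)+c(W)-1.
\end{gathered}
\end{equation}
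For the inequality, at most $c(R)$ plain components of $S$ meet $R$, and the others are plain components of $W$ that avoid $Z$. Note that $\rho(W\cap Z)=5$ if $W\cap Z$ is a single vertex, and $\rho(W\cap Z)\ge6$ otherwise. From (\ref{glue}) we get
\begin{align}
\psi(S)&\le\psi(R)+\psi(W)-6,\label{gluepsi}\\
\varphi(S)&\le\varphi(R)+\varphi(W)-\rho(W\cap Z),\label{gluephi}
\end{align}
where (\ref{gluephi}) uses $\max\{i+j,1\}\ge\max\{i,1\}+\max\{j,1\}-1$ for integers $i,j\ge0$.

\begin{lemma}\label{weak}
Every small subgraph $H$ has $\psi(H)\ge\psi(G)+3$. Consequently, every proper subgraph $H$ with at least two vertices has $\psi(H)\ge5$ and $\varphi(H)\ge4$.
\end{lemma}
\begin{proof}
Choose a small subgraph $H$ with $\psi(H)$ minimum and, subject to this, with as many vertices as possible. By Lemma~\ref{steps}(a), $H=G[R]$ for some $R$. If $|R|=n-1$, we are done by Lemma~\ref{steps}(c). Otherwise $R$ is closed, by Lemma~\ref{steps}(b). Apply the construction to $G/R$. By (\ref{IH}) and (\ref{gluepsi}), $\psi(S)\le\psi(H)-3$. So $S$ is not small, that is, $S$ is spanning. By Lemma~\ref{steps}(a), $\psi(G)\le\psi(S)\le\psi(H)-3$.

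The second statement follows from the first for small subgraphs, and from Lemma~\ref{steps}(a) for spanning subgraphs.
\end{proof}

\begin{lemma}\label{forced}
Let $R$ be a small closed set with $|R|\ge4$ and $\varphi(R)\le6$, and let $a,b$ be distinct boundary vertices of $R$. Then $G[R]+ab$ is bad.
\end{lemma}
\begin{proof}
If it is good, then Lemma~\ref{collapse} gives a bad graph $G_\gamma$ with $\gamma(a)=1$ and $\gamma(b)=0$. Apply the construction to $G_\gamma$. By (\ref{IH}) and (\ref{gluephi}),
\[
\varphi(S)\le 8-\rho(W\cap Z)\le3.
\]
By Lemma~\ref{weak}, $S=G$. Since $\varphi(G)\ge3$, the graph $W\cap Z$ is a single vertex. However, $S=G$ contains an edge leaving $R$ at $a$ and one leaving $R$ at $b$, so $W$ contains both $z_1$ and $z_0$, a contradiction.
\end{proof}

\begin{lemma}\label{addedge}
Let $H$ be a small subgraph, and let $a,b$ be distinct vertices of $H$ such that $H+ab$ is critical. Then $\psi(H)\le6$. If equality holds, then $t(H)=0$, or $a$ and $b$ are in different plain components of $H$.
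\end{lemma}
\begin{proof}
Give $H+ab$ the marking of $H$. Then $\psi(H)=\psi(H+ab)+3+\eta$, where $\eta=1$ if $a$ and $b$ are in different plain components of $H$, and $\eta=0$ otherwise. If $t(H)\ge1$, then $\psi(H)\le5+\eta$ by (\ref{IH}). If $t(H)=0$, then $\eta=0$ because $H$ is connected by Lemma~\ref{conn}, and (\ref{IH}) gives $\psi(H)\le6$.
\end{proof}

The next two lemmas are the core of the argument.

\begin{lemma}\label{seven}
Every small subgraph $H$ has $\psi(H)\ge7$. Consequently, $G$ is simple, and $H+ab$ is good for every small subgraph $H$ and all distinct $a,b\in V(H)$.
\end{lemma}
\begin{proof}
Suppose that the first statement fails. By Lemma~\ref{weak}, the minimum of $\psi$ over small subgraphs is $6$, and $\psi(G)=3$. As $\varphi(G)\ge3$, we have $t(G)\ge1$. By Lemma~\ref{steps}, every small subgraph with $\psi=6$ is induced and has at most $n-2$ vertices, and a largest one has a closed vertex set. So we may choose an inclusion-minimal small closed set $R$ with $\psi(R)=6$.

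Apply the construction to $G/R$. By (\ref{gluepsi}) and (\ref{IH}), $\psi(S)\le\psi(W)\le3$. Hence $S=G$ by Lemma~\ref{weak}, so $W=G/R$, and equality holds throughout. Thus $t(W)=0$ and $c(G)=c(R)+c(W)-1=c(R)$. In particular, all marked triangles of $G$ lie in $G[R]$.

Since $W$ has no cut-vertex, $G-R$ is connected. All edges outside $G[R]$ are plain, so $c(G)=c(R)$ implies that
\begin{equation}\label{onecomp}
\mbox{all boundary vertices of $R$ lie in one plain component of $G[R]$.}
\end{equation}
Moreover $|R|\ge4$, because a subgraph on three vertices that contains a marked triangle has $\psi=8$ or $\psi\le4$.

Let $a,b$ be distinct boundary vertices of $R$. By Lemma~\ref{forced}, $G[R]+ab$ is bad. As $G[R]$ is good, there is a subgraph $H$ of $G[R]$ such that $H+ab$ is critical. By Lemma~\ref{addedge}, $\psi(H)=6$, so $H$ is induced.

Starting from $H$, complete edges for as long as possible. Since $R$ is closed, all the subgraphs obtained lie in $G[R]$. By Lemma~\ref{steps}(b) they all have $\psi=6$, so they are induced. The last one has a closed vertex set, and hence equals $G[R]$ by the minimality of $R$. Completing an edge creates no plain edge, so by (\ref{onecomp}) the vertices $a$ and $b$ lie in one plain component of $H$. Lemma~\ref{addedge} now gives $t(H)=0$.

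Since $t(R)\ge1$, at least one edge was completed. The first completion did not change $\psi$, so by Lemma~\ref{steps}(b) the completed edge is a bridge of $H$. Then the critical graph $H+ab$ has an edge cut with at most two edges, contrary to Lemma~\ref{conn}. This proves the first statement.

Two parallel edges would form a small subgraph with $\psi=5$, so $G$ is simple. Finally, if $H+ab$ were bad, it would contain a critical subgraph $H'+ab$ with $H'\subseteq H$, and Lemma~\ref{addedge} would give $\psi(H')\le6$.
\end{proof}

\begin{lemma}\label{eight}
If $H$ is a $2$-edge-connected small subgraph with at least four vertices and $t(H)=0$, then $\psi(H)\ge8$.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas~\ref{seven} and \ref{steps}(a), $\psi(H)=7$ and $H=G[R]$ for some $R$. If $R$ is not closed, then completing an edge gives a subgraph with $\psi=6$, because $H$ has no bridge. This contradicts Lemma~\ref{seven} if $|R|\le n-2$, and Lemma~\ref{steps}(c) if $|R|=n-1$.

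So $R$ is closed, and $\varphi(R)=6$. For distinct boundary vertices $a,b$, the graph $G[R]+ab$ is bad by Lemma~\ref{forced} and good by Lemma~\ref{seven}, a contradiction.
\end{proof}

\begin{lemma}\label{triangle}
No triangle of $G$ contains two $3$-vertices.
\end{lemma}
\begin{proof}
Let $uvw$ be a triangle with $d(u)=d(v)=3$, and let $a$ and $b$ be the third neighbors of $u$ and $v$. If $a\ne b$, then $G-\{u,v\}+ab$ is good by Lemma~\ref{seven}, so $G$ is good by Lemma~\ref{reduce}(c), a contradiction.

If $a=b$, then the triangles $uvw$ and $uva$ form a subgraph with $\rho=5$ and $(t,c)\in\{(0,1),(1,2)\}$. It has $\psi=6$, so it is not small. Thus $n=4$ and $G=K_4$. But $\varphi(K_4)=2$ for every marking.
\end{proof}

\begin{lemma}\label{neighbors}
Every $3$-vertex of $G$ is adjacent to at least two $4^+$-vertices.
\end{lemma}
\begin{proof}
Let $v$ be a $3$-vertex with neighbors $a,b,y$, where $d(y)=3$. By Lemma~\ref{triangle}, it suffices to show that $ab\in E(G)$. Suppose not, and let $G'$ be obtained from $G-v$ by identifying $a$ and $b$ to a vertex $z$. Then $G'$ is loopless, and it is bad by Lemma~\ref{reduce}(b).

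Let $W$ be a critical subgraph of $G'$. It avoids $y$, which has degree $2$ in $G'$. It is not isomorphic to a subgraph of $G-v$, so it contains $z$, an edge coming from $a$, and an edge coming from $b$. Let $H$ be the subgraph of $G$ obtained from $W$ by splitting $z$ back into $a$ and $b$ and adding the path $avb$. Then $H$ avoids $y$ and has at least four vertices.

Since $ab\notin E(G)$, the marked triangles of $H$ avoid $v$ and remain triangles in $W$. Mark these in $W$. Then $\rho(H)=\rho(W)+4$, $t(H)=t(W)$ and $c(H)=c(W)$, so
\[
\psi(H)=\psi(W)+4.
\]
By Lemma~\ref{seven} and (\ref{IH}), we must have $\psi(H)=7$ and $t(H)=0$.

By Lemma~\ref{conn}, $W-z$ is connected. Both $a$ and $b$ have neighbors in it, so $H$ is connected and the path $avb$ lies on a cycle of $H$. No other edge is a bridge of $H$, as it would be a bridge of $W$. Thus $H$ is $2$-edge-connected, contrary to Lemma~\ref{eight}.
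\end{proof}

We finish by discharging. Give each vertex $v$ the charge $\frac32d(v)-5$, each marked triangle the charge $1$, and each plain component the charge $-1$. The total charge is $-\psi(G)$.

\medskip

\n The charges are moved by the following rules.

\begin{enumerate}[(R1)]
\item Each marked triangle sends $1$ to each $3$-vertex on it.
\item Each $4^+$-vertex sends $\frac14$ to each adjacent $3$-vertex that is on no marked triangle.
\item Each vertex sends $\frac12$ to its plain component for every marked triangle that contains it.
\end{enumerate}

\begin{lemma}\label{check}
Every vertex and every marked triangle has nonnegative final charge. If $t(G)\ge1$, then so does every plain component.
\end{lemma}
\begin{proof}
By Lemma~\ref{triangle}, a marked triangle sends at most $1$.

A $3$-vertex on a marked triangle is on exactly one, and ends with $-\frac12+1-\frac12=0$. Any other $3$-vertex ends with at least $-\frac12+2\times\frac14=0$, by Lemma~\ref{neighbors}.

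Let $v$ be a $4^+$-vertex on $j$ marked triangles. Rule (R2) moves charge only along plain edges, so $v$ sends at most $\frac14(d(v)-2j)+\frac j2=\frac14d(v)$. It ends with at least $\frac54d(v)-5\ge0$.

If $t(G)\ge1$, then each plain component receives at least $2\times\frac12=1$, by (R3) and Lemma~\ref{count}(a).
\end{proof}

\n{\bf Proof of Theorem~\ref{critical}}. If $t(G)\ge1$, then Lemma~\ref{check} gives $\varphi(G)=\psi(G)\le0$. If $t(G)=0$, then there is just one plain component, so the total charge is at least $-1$ and $\varphi(G)=\psi(G)-1\le0$. In both cases we contradict $\varphi(G)\ge3$.\qed

\begin{thebibliography}{99}\small

\bibitem{ALM91} N. Alon, N. Linial and R. Meshulam, Additive bases of vector spaces over prime fields, J. Combin. Theory Ser. A 57 (1991) 203--210.

\bibitem{AT92} N. Alon and M. Tarsi, Colorings and orientations of graphs, Combinatorica 12 (1992) 125--134.

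\bibitem{BGR10} O. V. Borodin, A. N. Glebov and A. Raspaud, Planar graphs without triangles adjacent to cycles of length from 4 to 7 are 3-colorable, Discrete Math. 310 (2010) 2584--2594.

\bibitem{BGRS05} O. V. Borodin, A. N. Glebov, A. Raspaud and M. R. Salavatipour, Planar graphs without cycles of length from 4 to 7 are 3-colorable, J. Combin. Theory Ser. B 93 (2005) 303--311.

\bibitem{BKLY14} O. V. Borodin, A. V. Kostochka, B. Lidick\'y and M. Yancey, Short proofs of coloring theorems on planar graphs, European J. Combin. 36 (2014) 314--321.

\bibitem{BMR10} O. V. Borodin, M. Montassier and A. Raspaud, Planar graphs without adjacent cycles of length at most seven are 3-colorable, Discrete Math. 310 (2010) 167--173.

\bibitem{B26} P. Bradshaw, Density of list- and correspondence-critical graphs, arXiv:2608.06757.

\bibitem{CHKLS17} V. Cohen-Addad, M. Hebdige, D. Kr\'al', Z. Li and E. Salgado, Steinberg's Conjecture is false, J. Combin. Theory Ser. B 122 (2017) 452--456.

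\bibitem{DLS10} Z. Dvo\v{r}\'ak, B. Lidick\'y and R. \v{S}krekovski, 3-choosability of triangle-free planar graphs with constraints on 4-cycles, SIAM J. Discrete Math. 24 (2010) 934--945.

\bibitem{DP18} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018) 38--54.

\bibitem{JKZ} L. Jin, Y. Kang and X. Zhu, Planar graphs having no cycle of length 4, 6 or 8 are DP-3-colorable, arXiv:2412.19059.

\bibitem{KY14} A. V. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, Combinatorica 34 (2014) 323--329.

\bibitem{LL} R. Liu and X. Li, Every planar graph without adjacent cycles of length at most 8 is 3-choosable, arXiv:1804.03976.

\bibitem{LRWW} F. Lu, M. Rao, Q. Wang and T. Wang, Planar graphs without normally adjacent short cycles, arXiv:1908.04902.

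\bibitem{MRW06} M. Montassier, A. Raspaud and W. Wang, Bordeaux 3-color conjecture and 3-choosability, Discrete Math. 306 (2006) 573--579.

\bibitem{S10} U. Schauz, Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants, Electron. J. Combin. 17 (2010) R13.

\bibitem{T95} C. Thomassen, 3-list-coloring planar graphs of girth 5, J. Combin. Theory Ser. B 64 (1995) 101--107.

\bibitem{V95} M. Voigt, A not 3-choosable planar graph without 3-cycles, Discrete Math. 146 (1995) 325--328.

\bibitem{V07} M. Voigt, A non-3-choosable planar graph without cycles of length 4 and 5, Discrete Math. 307 (2007) 1013--1015.

\bibitem{YY} Y. Yin and G. Yu, Planar graphs without cycles of lengths 4 and 5 and close triangles are DP-3-colorable, arXiv:1809.00925.

\bibitem{Y25} Y. Yu, The permanent rank of a matrix (part three): note on the additive basis conjecture, arXiv:2510.01300.

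\bibitem{Z19} X. Zhu, The Alon--Tarsi number of planar graphs, J. Combin. Theory Ser. B 134 (2019) 354--358.

\end{thebibliography}

\end{document}
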